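\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\dr}{\,dr}
\newcommand{\step}[1]{\medskip\noindent Step #1.}
\DeclareMathOperator{\diver}{div}
\title{Exact multiplicity of positive solutions for the\\
Minkowski mean curvature equation in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let \(N\ge2\) and \(p>1\). We determine the number of positive solutions of
\[
 -\diver\!\left(\frac{\nabla U}{\sqrt{1-|\nabla U|^2}}\right)=\lambda U^p
 \quad\text{in }B_1\subset\R^N,\qquad U=0\quad\text{on }\partial B_1 .
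\]
There is a threshold \(\Lambda>0\) such that this number is zero for
\(\lambda<\Lambda\), one for \(\lambda=\Lambda\), and two for
\(\lambda>\Lambda\). Thus the lower bounds of Bereanu, Jebelean and Torres
are exact in every dimension, with no upper restriction on \(p\). We show
that the second eigenvalue of the linearized operator is always positive,
and that the solution curve can turn in only one direction. Both facts
rest on a Wronskian identity and a monotone weight found by Luo for the
equation in \(\R^N\). The proof applies to a class of nonhomogeneous
operators. For \(\Delta_a+\Delta_b\) with \(2\le a<b\), it gives the same
count of positive radial solutions when \(a-1<p<b-1\), and uniqueness when
\(p\ge b-1\).
\end{abstract}

\section{Introduction and main results}
Let \(N\ge2\), \(p>1\), \(\lambda>0\), and let \(B_1\) be the unit ball of
\(\R^N\). Our subject is the Dirichlet problem
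\begin{equation}\label{eq:pde}
 -\diver\!\left(\frac{\nabla U}{\sqrt{1-|\nabla U|^2}}\right)=\lambda U^p
 \quad\text{in }B_1,\qquad U=0\quad\text{on }\partial B_1 .
\end{equation}
The operator gives the mean curvature of a spacelike graph in Minkowski
space \cite{bs}. It is also the operator of Born--Infeld electrostatics.
By a positive solution we mean a function \(U\in C^2(\overline{B_1})\)
that satisfies \eqref{eq:pde}, with \(U>0\) in \(B_1\) and
\(|\nabla U|<1\) on \(\overline{B_1}\). A dilation reduces the problem in
any other ball to \eqref{eq:pde}.

Bereanu, Jebelean and Torres \cite{bjt} proved that there is
\(\Lambda>0\) such that \eqref{eq:pde} has no positive radial solution for
\(\lambda<\Lambda\), at least one for \(\lambda=\Lambda\), and at least
two for \(\lambda>\Lambda\). Their theorem also allows a radial weight,
which we do not consider. Related lower bounds were obtained by Coelho,
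Corsato and Rivetti \cite{ccr} and by Dai \cite{dai} in a ball, and by
Corsato, Obersnel, Omari and Rivetti \cite{coor} in general domains.
Boscaggin, Colasuonno and Ziegele \cite{bcz} recently described the limits
of a minimizing solution and of a min-max solution as the coefficient of
the power tends to infinity. None of these results bounds the number of
solutions from above.

When \(N=1\), the equation has a first integral, and the solutions can be
counted by a time map; see Zhang and Feng \cite{zf} and Huang
\cite{huang}. This method is not available for \(N\ge2\), and to our
knowledge the exact number of solutions has remained open there. The
closest result in higher dimensions concerns the whole space. For
\(N\ge3\) and \(p>(N+2)/(N-2)\), Luo \cite{luo} proved that the positive
least energy solution in \(\R^N\) is nondegenerate and unique up to
translation. That paper does not treat the Dirichlet problem.

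We show that the lower bounds of \cite{bjt} are exact. The linearization
of \eqref{eq:pde} at a positive solution \(U\) is
\[
 L_Uf=-\diver\!\left(\frac{\nabla f}{\sqrt{1-|\nabla U|^2}}
 +\frac{(\nabla U\cdot\nabla f)\nabla U}{(1-|\nabla U|^2)^{3/2}}\right)
 -\lambda pU^{p-1}f .
\]
Let \(\mu_1(U)<\mu_2(U)\le\cdots\) be its Dirichlet eigenvalues in
\(L^2(B_1)\), with no symmetry imposed.

\begin{theorem}[Second eigenvalue]\label{th:spectrum}
Let \(N\ge2\) and \(p>1\). Every positive solution \(U\) of
\eqref{eq:pde} satisfies \(\mu_2(U)>0\).
\end{theorem}

\begin{theorem}[Exact multiplicity]\label{th:exact}
Let \(N\ge2\) and \(p>1\). There is \(\Lambda=\Lambda(N,p)>0\) with the
following properties.
\begin{enumerate}
\item[(i)] For \(0<\lambda<\Lambda\), problem \eqref{eq:pde} has no
positive solution.
\item[(ii)] For \(\lambda=\Lambda\), it has exactly one positive solution
\(U\), and \(\mu_1(U)=0\).
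\item[(iii)] For \(\lambda>\Lambda\), it has exactly two positive
solutions. They are ordered, \(U_1<U_2\) in \(B_1\), and
\(\mu_1(U_1)<0<\mu_1(U_2)\).
\end{enumerate}
\end{theorem}

In particular, both solutions in (iii) are nondegenerate, and their Morse
indices are one and zero.

The proof uses only a monotonicity property of the operator. Let
\(0<s_*\le\infty\), and let \(\phi:(0,s_*)\to(0,\infty)\) be a smooth
increasing bijection. We assume that \(\ell(s)=s\phi'(s)/\phi(s)\)
satisfies
\begin{equation}\label{eq:hyp}
 \ell\ge1,\qquad \ell'>0,\qquad s\ell'(s)\text{ is bounded as }s\downarrow0 .
\end{equation}
Let \(\ell_0\) and \(\ell_\infty\le\infty\) be the limits of \(\ell\) at
\(0\) and at \(s_*\). Consider
\begin{equation}\label{eq:general}
 -\diver\!\left(\phi(|\nabla U|)\frac{\nabla U}{|\nabla U|}\right)
 =\lambda U^p\quad\text{in }B_1,\qquad U=0\quad\text{on }\partial B_1 .
\end{equation}
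A positive radial solution of \eqref{eq:general} is a function
\(U\in C^1([0,1])\), positive on \([0,1)\), such that \(U(1)=0\) and
\[
 r^{N-1}\phi(-U'(r))=\lambda\int_0^rt^{N-1}U(t)^p\,dt\qquad(0<r\le1).
\]
Problem \eqref{eq:pde} corresponds to \(\phi(s)=s/\sqrt{1-s^2}\). In that
case \(s_*=1\), \(\ell(s)=1/(1-s^2)\), \(\ell_0=1\), and
\(\ell_\infty=\infty\).

\begin{theorem}[General operators]\label{th:general}
Let \(N\ge2\), and assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] Let \(\ell_0<p<\ell_\infty\). For each \(h\in(0,s_*)\), there
is exactly one pair \((\lambda(h),U)\) such that \(U\) is a positive
radial solution of \eqref{eq:general} with \(U(0)=h\). There are no other
positive radial solutions. The function \(\lambda(h)\) is \(C^2\), tends
to infinity at both ends of \((0,s_*)\), and has exactly one critical
point, at which \(\lambda''>0\). Two distinct solutions with the same
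\(\lambda\) are strictly ordered in \(B_1\).
\item[(ii)] If \(p\ge\ell_\infty\), then \eqref{eq:general} has at most
one positive radial solution for each \(\lambda>0\).
\end{enumerate}
\end{theorem}

Write \(\Delta_aU=\diver(|\nabla U|^{a-2}\nabla U)\). Sums of two such
operators have been widely studied; see the survey \cite{mm}.

\begin{corollary}\label{cor:ab}
Let \(N\ge2\) and \(2\le a<b\), and consider
\[
 -\Delta_aU-\Delta_bU=\lambda U^p\quad\text{in }B_1,\qquad
 U=0\quad\text{on }\partial B_1 .
\]
If \(a-1<p<b-1\), there is \(\Lambda>0\) such that the number of positive
radial solutions is zero, one, or two, according as \(\lambda<\Lambda\),
\(\lambda=\Lambda\), or \(\lambda>\Lambda\). If \(p\ge b-1\), there is at
most one positive radial solution for each \(\lambda>0\).
\end{corollary}

For semilinear equations, Korman, Li and Ouyang \cite{klo} and Ouyang and
Shi \cite{os} count solutions in two steps. One first proves that a kernel
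function of the linearized operator has one sign. One then determines the
direction in which the solution curve turns. We follow this plan, but
their criteria do not apply here. The slope \(q=-U'\) is not monotone, and
the second derivative of \(\lambda\) at a turning point is the difference
of two positive integrals. One comes from the operator and the other from
the nonlinearity.

For Theorem~\ref{th:spectrum}, we use the main idea of
\cite[Lemma 2.5]{luo}. Integrals of the linearized flux determine the sign
of a Wronskian. This sign makes a certain weight increasing, and the
monotone weight turns an exact cancellation into a strict inequality.
Formula \eqref{eq:F} and Step~2 of Lemma~\ref{lem:second} are adapted from
that proof. In \(\R^N\), two integrals of the flux vanish, and the
contradiction is immediate. In a ball, both carry a boundary term, and the
Wronskian changes sign. We stop the argument at the zero of the Wronskian.
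The remainder is a Pohozaev function, which we follow to the boundary. We
also need a separate proof that \(q\) has only one maximum.

For Theorem~\ref{th:exact}, we must also find the direction of the turn.
This question does not arise in \cite{luo}. Near the origin, we use the
same weight with a second cancellation. In the outer region, we use the
factorization \eqref{eq:factor} of the second variation with respect to
the central value. Finally, an intersection argument shows that all
positive solutions lie on one curve. This last point needs proof because
\(p\) may be supercritical. No result of \cite{luo} is assumed.

\section{Degenerate radial solutions}\label{sec:deg}
In Sections~\ref{sec:deg} and \ref{sec:cont}, we assume \(N\ge2\),
\eqref{eq:hyp}, and \(p>\ell_0\). In particular, \(p>1\).

\subsection{The initial value problem and the slope}
Let \(\psi=\phi^{-1}\), with \(\psi(0)=0\). For \(v>0\), set
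\[
 k(v)=\frac{v\psi'(v)}{\psi(v)}=\frac1{\ell(\psi(v))},\qquad
 \kappa(v)=-vk'(v),\qquad
 \Phi(v)=\int_0^v\psi,\qquad g(v)=\frac{\Phi(v)}{v\psi(v)} .
\]
By \eqref{eq:hyp}, we have \(0<k<1\) and \(\kappa>0\), and \(\kappa\) is
bounded near zero. The function \(k\) decreases from \(1/\ell_0>1/p\) to
\(1/\ell_\infty\). We also have
\begin{equation}\label{eq:psi}
 (v\psi)'=(1+k)\psi,\qquad v^2\psi''=-(\kappa+k-k^2)\psi .
\end{equation}
The first identity says that \(1/g(v)\) is the mean of \(1+k\) on
\((0,v)\) with weight \(\psi\). Therefore
\begin{equation}\label{eq:g}
 g\text{ is strictly increasing},\qquad g<\frac1{1+k}.
\end{equation}

For \(\alpha>0\), consider
\begin{equation}\label{eq:ivp}
 u'=-\psi(r^{1-N}m),\qquad m'=r^{N-1}u_+^p,\qquad u(0)=\alpha,\quad m(0)=0 .
\end{equation}
We write \(v=r^{1-N}m\) and \(q=-u'=\psi(v)\). Along a solution,
\(k,\kappa,\Phi,g\) are evaluated at \(v(r)\). Let
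\(R=R(\alpha)\in(0,\infty]\) be the first zero of \(u\), and put
\[
 \C=\{\alpha>0:R(\alpha)<\infty\}.
\]
The formulas
\begin{equation}\label{eq:scaling}
 U(r)=\frac{u(Rr;\alpha)}{R},\qquad \lambda=R^{p+1}
\end{equation}
give a bijection between \(\C\) and the pairs \((\lambda,U)\) in which
\(U\) is a positive radial solution of \eqref{eq:general}. Our task is
therefore to describe the function \(R\).

\begin{lemma}\label{lem:ivp}
Problem \eqref{eq:ivp} has a unique solution on \([0,\infty)\), and
\(q>0\) for \(r>0\). For each \(L>0\), the map
\(\alpha\mapsto(u,m)\in C^1([0,L])^2\) is \(C^1\), and it is \(C^2\) where
\(u(L;\alpha)>0\). The set \(\C\) is open, \(R\in C^2(\C)\), and
\begin{equation}\label{eq:Rprime}
 q(R)R'(\alpha)=u_\alpha(R).
\end{equation}
If \(R'(\alpha)=0\), then
\begin{equation}\label{eq:Rsecond}
 q(R)R''(\alpha)=\lim_{r\uparrow R}u_{\alpha\alpha}(r).
\end{equation}
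\end{lemma}

\begin{proof}
Near zero, \eqref{eq:ivp} is equivalent to
\[
 u(r)=\alpha-\int_0^r\psi\bigl(tI(t)\bigr)\,dt,\qquad
 I(t)=\int_0^1s^{N-1}u(st)^p\,ds .
\]
By \eqref{eq:psi}, the first two derivatives of \(I\mapsto\psi(tI)\) are
\(k\psi/I\) and \(-(\kappa+k-k^2)\psi/I^2\). They tend to zero as
\(t\downarrow0\), locally uniformly in \(I>0\). For small \(d\), the
integral operator is thus a \(C^2\) contraction near the constant function
\(\alpha\) in \(C([0,d])\). This gives local existence, uniqueness, and
\(C^2\) dependence on \(\alpha\).

For \(r>0\), we have \(0<m\le r^N\alpha^p/N\), so the solution is global.
The system is \(C^1\) there, and it is smooth where \(u>0\). Since
\(q(R)>0\), the implicit function theorem shows that \(\C\) is open and
gives \eqref{eq:Rprime}.

Near \(R\), take \(u\) as the independent variable. The system
\[
 \frac{dr}{du}=-\frac1q,\qquad \frac{dm}{du}=-\frac{r^{N-1}u^p}{q}
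\]
is smooth in \((r,m)\), with derivatives continuous up to \(u=0\). Hence
\(r(u;\alpha)\) has two \(\alpha\)-derivatives that are continuous up to
\(u=0\), and \(R\in C^2(\C)\). At a fixed positive level of \(u\), we have
\[
 u_{\alpha\alpha}+2u_\alpha'r_\alpha-q'r_\alpha^2-qr_{\alpha\alpha}=0 .
\]
Letting the level tend to zero proves \eqref{eq:Rsecond}.
\end{proof}

Fix \(\alpha\in\C\). On \((0,R)\), we use the scale-invariant variables
familiar from the Lane--Emden equation:
\[
 X=\frac{rq}{u},\qquad Y=\frac{rm'}{m},\qquad D=N-1-Y=-\frac{rv'}{v}.
\]
Then \(rq'=-kDq\) and \((mD)'=(pX-1)m'\). It follows that
\begin{equation}\label{eq:XD}
 rX'=X(1+X-kD),\qquad rD'=Y(pX-1-D),
\end{equation}
and
\begin{equation}\label{eq:mean}
 1+D=\frac1m\int_0^rpXm'\,dt>0 .
\end{equation}
The limits of \(D\) at \(0\) and \(R\) are \(-1\) and \(N-1\). At a
critical point of \(D\), we have \(rD''=pYX'\). Thus
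\begin{equation}\label{eq:max}
 pX=1+D,\quad 1+X\le kD,\quad pk>1
 \qquad\text{at a positive local maximum of }D .
\end{equation}
The third relation follows from the first two.

For \(\beta>0\), we introduce a function of Pohozaev--Pucci--Serrin type
\cite{ps}:
\begin{equation}\label{eq:P}
 P_\beta=r^N\Phi-\frac{um(1+D)}\beta=um\left(Xg-\frac{1+D}\beta\right).
\end{equation}
It satisfies \(P_\beta(0)=0\) and \(P_\beta(R)>0\). Since
\[
 (r^N\Phi)'=qm(Ng-D),\qquad
 \bigl(um(1+D)\bigr)'=qm\bigl(pN-(p+1)(1+D)\bigr),
\]
its derivative is given by
\begin{equation}\label{eq:Pprime}
 \beta P_\beta'=qm\bigl[N(\beta g-p)+p+1-(\beta-p-1)D\bigr].
\end{equation}

We now show that the slope has a single maximum.

\begin{lemma}\label{lem:slope}
Let \(\alpha\in\C\). There is \(r_c\in(0,R)\) such that \(D<0\) on
\((0,r_c)\) and \(D>0\) on \((r_c,R]\).
\end{lemma}

\begin{proof}
Let \(r_c\) be the first zero of \(D\). By \eqref{eq:XD}, \(X\) is
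strictly increasing on \((0,r_c]\). Hence \eqref{eq:mean} gives
\(1+D<pX\) there, and \(D'(r_c)>0\). Suppose that \(D\) has a next zero
\(r_d<R\). Let \(r_0\) be a maximum point of \(D\) on \([r_c,r_d]\), and
set \(X_*=2/(p-1)\). By \eqref{eq:max} and \(k<1\),
\[
 X(r_0)>X_*,\qquad N>1+D(r_0)=pX(r_0)>pX_*>2 .
\]
In particular, \(N\ge3\).

\step1 We show that \(v<v(r_0)/\sqrt2\) on \([r_d,R)\).

Take \(t\in[r_d,R)\) with \(D(t)\le0\). Let \(s\ge r_d\) be the left
endpoint of the component of \(\{D\le0\}\) that contains \(t\). Then
\(D(s)=0\) and \(D'(s)\le0\), so \(pX(s)\le1\). The function
\(\omega=1+D-X/X_*\) is therefore positive at \(s\). On \([s,t]\), we have
\(Y\ge2\) and \(-1<D\le0\). At a zero of \(\omega\) in this interval, we
would have \(X\le X_*\) and, since \(pX_*-1=1+X_*\),
\[
 r\omega'=\frac X{X_*}\bigl[Y(1+X_*)-(1+X-kD)\bigr]>0 .
\]
Thus \(\omega\) has no first zero, and \(X(t)<X_*\).

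The function \(q/r\) is decreasing because \(kD>-1\). The functions \(u\)
and \(u/r\) are also decreasing. Consequently,
\[
 q(t)^2=X(t)\frac{q(t)u(t)}t
 \le X_*\frac{q(s)u(s)}s
 =X_*X(s)\frac{u(s)^2}{s^2}
 \le\frac{X_*}{p}\,\frac{q(r_0)^2}{X(r_0)^2}<\frac{q(r_0)^2}2 .
\]
Since \(q\) decreases where \(D>0\), this bound holds on all of
\([r_d,R)\). Finally, \(\psi(v)/v\) is decreasing, so
\(v/v(r_0)\le q/q(r_0)\) on that interval.

\step2 We obtain a contradiction from \(P=P_{p+1}\).

Put \(g_*=p/(p+1)-1/N>0\). By \eqref{eq:Pprime},
\[
 P'=Nr^{N-1}\Psi(v),\qquad
 \Psi(v)=\Phi(v)-g_*v\psi(v)=v\psi(v)\bigl(g(v)-g_*\bigr).
\]
By \eqref{eq:g} and \eqref{eq:max}, \(g<p/(p+1)\) at \(r_0\), and hence
also at \(r_d\). We have \(pX\le1+D\) at both points. Thus \eqref{eq:P}
gives
\[
 P(r_0)<0,\qquad P(r_d)<0 .
\]
Since \(P(R)>0\), we must have \(g>g_*\) somewhere in \((r_d,R)\). By
Step~1 and \eqref{eq:g}, \(\Psi(w)>0\) for every \(w\ge v(r_0)/\sqrt2\).

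Let \(\langle\cdot\rangle\) denote the mean on \((0,r_0)\) with weight
\(r^{N-1}\), and define \(w\) by \(\Phi(w)=\langle\Phi(v)\rangle\). The
function \(\Phi\) is convex, and \(v/r\) is decreasing by
\eqref{eq:mean}. Hence
\[
 w\ge\langle v\rangle\ge\frac N{N+1}v(r_0)\ge\frac34v(r_0)
 >\frac{v(r_0)}{\sqrt2}.
\]
Moreover, \(d\Psi/d\Phi=1-g_*(1+k)\) is increasing, so \(\Psi\) is a
convex function of \(\Phi\). Jensen's inequality gives
\(P(r_0)=r_0^N\langle\Psi(v)\rangle\ge r_0^N\Psi(w)>0\). This contradicts
\(P(r_0)<0\).
\end{proof}

\subsection{Kernel functions with one interior zero}
Set \(\eta=u_\alpha\) and \(j=m_\alpha\). Then
\begin{equation}\label{eq:lin}
 \eta'=-\frac{kq}m\,j,\qquad j'=pr^{N-1}u_+^{p-1}\eta,\qquad
 \eta(0)=1,\quad j(0)=0 .
\end{equation}
By uniqueness for this linear system, all zeros of \(\eta\) are simple.
On \([0,R]\), define
\[
 H=\int_0^rqj\,dt,\qquad E=\int_0^rkqj\,dt,\qquad
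 S=pm\eta-uj,\qquad W=rqj-mD\eta .
\]
All four functions vanish at zero. Using \(j'=pm'\eta/u\),
\((rq)'=q(1-kD)\), and \((mD)'=(pX-1)m'\), we find
\begin{equation}\label{eq:SW}
 S'=(1-pk)qj,\qquad W'=qj+m'\eta,\qquad (pW-uj)'=(p+1)qj .
\end{equation}
Integration gives
\begin{equation}\label{eq:moments}
 \begin{aligned}
 S&=H-pE,\\
 (p+1)H&=(pX-1)uj-pDm\eta,\\
 (p+1)E&=(X+1)uj-(D+p+1)m\eta .
 \end{aligned}
\end{equation}
For \(r\ne r_c\), we use the weight of \cite{luo},
\[
 F=\frac j{v'}=-\frac{r^Nj}{mD}.
\]
The second identity in \eqref{eq:moments} evaluates the Wronskian of
\(j\) and \(mD\), namely \(j'mD-j(mD)'=-(p+1)m'H/u\). Therefore
\begin{equation}\label{eq:F}
 rF'=NF+\frac{(p+1)r^NY}{umD^2}\,H .
\end{equation}
In particular, \(F'>0\) wherever \(F\) and \(H\) are positive.

\begin{lemma}\label{lem:second}
Let \(\alpha\in\C\). If \(\eta\) has exactly one zero in \((0,R)\), then
\(\eta(R)\ne0\).
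\end{lemma}

\begin{proof}
Suppose that \(\eta(R)=0\). Then \(S(R)=0\) and \(\eta'(R)>0\), so
\(j(R)<0\). By \eqref{eq:lin}, \(j\) increases up to the interior zero of
\(\eta\) and decreases afterwards. It has exactly one zero
\(r_j\in(0,R)\), and \(\eta(r_j)<0\). We have
\((p+1)H(R)=pRq(R)j(R)<0\). Hence there is \(r_H\in(r_j,R)\) such that
\[
 H>0\quad\text{on }(0,r_H),\qquad H<0\quad\text{on }(r_H,R].
\]
At \(r_j\), \eqref{eq:moments} gives \(D(r_j)>0\). Thus
\(r_c<r_j<r_H<R\).

\step1 We show that \(D\) is nondecreasing on \((r_c,R)\).

Otherwise, \(D\) has a positive local maximum at some
\(r_0\in(r_c,R)\). At that point, \eqref{eq:max} and \eqref{eq:moments}
give
\[
 (p+1)H=-DS,\qquad (p+1)E=-(1+X)S .
\]
If \(r_0\ge r_H\), it follows that \(S(r_0)\ge0\). If \(r_0<r_H\), then
\(E=(1+X)H/D\le kH\) at \(r_0\). By Lemma~\ref{lem:slope}, \(k\) increases
with \(r\) on \((r_c,R)\). Hence
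\[
 (E-kH)'=-H\,\frac{dk}{dr}\le0\quad\text{on }(r_0,r_H).
\]
We obtain \(E(r_H)\le0\), and so \(S(r_H)\ge0\).

In both cases, \(S\ge0\) at \(\max\{r_0,r_H\}\). Beyond this point,
\(j<0\) and \(pk>1\), so \(S'>0\) by \eqref{eq:SW}. This contradicts
\(S(R)=0\).

\step2 We use the weight \(F\) to estimate \(E\) at \(r_j\) and \(r_H\).

Put \(v_j=v(r_j)\), \(g_j=g(v_j)\), and \(c=1/g_j-1\). Define
\[
 \Gamma(v)=\int_0^v(c-k)\psi=v\psi(v)\left(\frac{g(v)}{g_j}-1\right).
\]
By \eqref{eq:g}, \(\Gamma\) vanishes at \(0\) and \(v_j\), and is negative
in between. For \(r\ne r_c\),
\[
 (cH-E)'=(c-k)qj=F\,\frac d{dr}\Gamma(v).
\]
Let \(r_a\in(0,r_c)\) be the point with \(v(r_a)=v_j\). On each of
\((0,r_a)\) and \((r_j,r_H)\), we have \(v<v_j\), \(F>0\), and \(H>0\).
Thus \(F'>0\) on both intervals by \eqref{eq:F}. In particular, \(F\) is
bounded near zero. Integration by parts gives
\[
 \int_0^{r_a}(c-k)qj\dr=-\int_0^{r_a}\Gamma F'\dr>0,\qquad
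 \int_{r_j}^{r_H}(c-k)qj\dr>(F\Gamma)(r_H).
\]
On \((r_a,r_j)\), we have \(j>0\) and \(k<k(v_j)<c\), so the integrand is
positive. Consequently,
\begin{equation}\label{eq:twoineq}
 E(r_j)<cH(r_j),\qquad E(r_H)<-(F\Gamma)(r_H).
\end{equation}

\step3 We rewrite \eqref{eq:twoineq} in terms of \(P_\beta\), where
\(\beta=p(1+c)=p/g_j\).

By \eqref{eq:moments} and \(\eta(r_j)<0\), the first inequality in
\eqref{eq:twoineq} means that
\begin{equation}\label{eq:Dj}
 (\beta-p-1)D(r_j)>p+1 .
\end{equation}
On \((r_j,R)\), we have \(\beta g<p\), and Step~1 gives \(D\ge D(r_j)\).
Hence \eqref{eq:Pprime} and \eqref{eq:Dj} imply \(P_\beta'<0\) on
\((r_j,R)\).

At \(r_H\), we can eliminate \(m\eta\) from \eqref{eq:moments} by using
\(H=0\). Since also \(Fqv=-ujX/D\), at that point we have
\[
 E=\frac{u|j|}{pD}(pX-1-D),\qquad
 -F\Gamma=\frac{u|j|}{pD}(pX-\beta Xg).
\]
The second inequality in \eqref{eq:twoineq} is therefore
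\(\beta Xg<1+D\). By \eqref{eq:P}, this says that \(P_\beta(r_H)<0\).
Since \(P_\beta\) decreases on \((r_H,R)\), we contradict
\(P_\beta(R)>0\).
\end{proof}

\subsection{Positive kernel functions}
We next find the direction in which the solution curve turns.

\begin{lemma}\label{lem:turn}
Let \(\alpha\in\C\). If \(\eta>0\) on \([0,R)\) and \(\eta(R)=0\), then
\(R''(\alpha)>0\).
\end{lemma}

\begin{proof}
By \eqref{eq:lin} and \eqref{eq:SW}, we have \(j>0\), \(W>0\), and
\(0<E<H\) on \((0,R]\). Set
\[
 y=\frac\eta u,\qquad z=\frac jm,\qquad
 T=ju_{\alpha\alpha}-\eta m_{\alpha\alpha}.
\]
The functions \(y\) and \(z\) are positive and bounded on \((0,R)\).
Differentiating \eqref{eq:ivp} twice and using \eqref{eq:psi}, we get
\[
 u_{\alpha\alpha}'=-\frac{kq}m\,m_{\alpha\alpha}+(\kappa+k-k^2)qz^2,\qquad
 m_{\alpha\alpha}'=\frac{pm'}u\,u_{\alpha\alpha}+p(p-1)m'y^2 .
\]
Hence \(T(0)=0\) and
\begin{equation}\label{eq:T}
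 T'=(\kappa+k-k^2)qjz^2-p(p-1)m'\eta y^2 .
\end{equation}
By \eqref{eq:Rsecond}, \(u_{\alpha\alpha}\) is bounded on \([0,R)\), and
then so is \(m_{\alpha\alpha}\). Thus \(T\) extends continuously to \(R\),
with
\[
 T(R)=j(R)q(R)R''(\alpha).
\]
We prove \(T(R)>0\) by modifying \(T\) in two different ways.

\step1 We divide \([0,R]\) according to the sign of \(S=um(py-z)\).

We have \(S(0)=S(R)=0\) and \(S'=(1-pk)qj\). Since \(pk>1\) near zero,
\(S\) is negative for small \(r\), and \(pk<1\) somewhere. By
Lemma~\ref{lem:slope}, the set \(\{r\le R:pk\le1\}\) is an interval
\([r_1,r_3]\) with \(0<r_1<r_c\). The function \(S\) decreases on
\([0,r_1]\), increases on \([r_1,r_3]\), and decreases on \([r_3,R]\).
Hence there is \(r_2\in(r_1,r_3]\), possibly equal to \(R\), such that
\begin{equation}\label{eq:regions}
 \begin{aligned}
 pk&>1\ \text{ and }\ py<z&&\text{on }(0,r_1),\\
 pk&\le1&&\text{on }[r_1,r_2],\\
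 S&\ge S(r_2)=0&&\text{on }[r_2,R].
 \end{aligned}
\end{equation}

\step2 We show that \(T_1=T+(p-1)j\eta y\) is positive at \(r_2\).

By \eqref{eq:lin} and \eqref{eq:T},
\begin{equation}\label{eq:T1}
 T_1'=qj\bigl[(\kappa+k-k^2)z^2+(p-1)(y^2-2kyz)\bigr].
\end{equation}
On \((0,r_1)\), we have \(y<z/p<kz\). The bracket in \eqref{eq:T1} is
therefore at least its value at \(y=z/p\), which equals
\[
 z^2\left[\kappa-\Bigl(k-\frac1p\Bigr)(1+k)
 +\frac1p\Bigl(k-\frac1p\Bigr)\right].
\]
The last term is positive. To handle the other two, put
\[
 \Theta(v)=\Bigl(k(v)-\frac1p\Bigr)v\psi(v),\qquad
 \frac{d\Theta}{dv}=-\psi\left[\kappa-\Bigl(k-\frac1p\Bigr)(1+k)\right].
\]
Along the solution, \(\Theta\) is positive on \((0,r_1)\) and vanishes at
both endpoints. Since \(j=Fv'\), we have shown that
\begin{equation}\label{eq:Theta}
 T_1'\ge-z^2F\,\frac d{dr}\Theta(v)\quad\text{on }(0,r_1).
\end{equation}

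We claim that the positive function \(z^2F\) is increasing on
\((0,r_1)\). There we have \(0<|D|<1\) and \(Y<N\). Also,
\(rz'/z=YS/(uj)\). Thus \eqref{eq:F} gives
\[
 \begin{aligned}
 r\bigl(\log(z^2F)\bigr)'
 &=N+\frac Y{uj}\left(\frac{(p+1)H}{|D|}+2S\right)\\
 &>\frac Y{uj}\bigl(uj+(p+1)H+2S\bigr)
 =\frac Y{uj}\bigl(pm\eta+(p+2)H-pE\bigr)>0 .
 \end{aligned}
\]
In the last equality, we used both \(S=pm\eta-uj\) and \(S=H-pE\).
Integrating \eqref{eq:Theta} by parts, we obtain
\[
 T_1(r_1)\ge\int_0^{r_1}\Theta\,(z^2F)'\dr>0 .
\]
On \((r_1,r_2)\), the bound \(y^2-2kyz\ge-k^2z^2\) and
\eqref{eq:regions} give
\[
 T_1'\ge qjz^2\bigl[\kappa+k(1-pk)\bigr]>0 .
\]
Hence \(T_1(r_2)>0\). If \(r_2=R\), then \(T(R)=T_1(R)>0\), and the proof
is complete. From now on, let \(r_2<R\).

\step3 We construct a function that is increasing on \((r_2,R)\).

Put \(n=py-z\), \(\rho=Y/X\), and
\[
 T_2=T+um(1-k)yz^2-um\rho y^2n .
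\]
We claim that
\begin{equation}\label{eq:factor}
 T_2'=\frac Wr\bigl[\kappa z^2+(1+k)\rho yn\bigr].
\end{equation}
To verify this, write \(\partial=(u/q)\,d/dr\) and \(\vartheta=D/X\).
Equations \eqref{eq:XD} and \eqref{eq:lin} give
\[
 \begin{gathered}
 \partial y=y-kz,\qquad \partial z=\rho n,\qquad
 \partial(um)=um(\rho-1),\\
 \partial k=\kappa\vartheta,\qquad
 \partial\rho=\rho\bigl((1+k)\vartheta-p-1\bigr).
 \end{gathered}
\]
Together with \eqref{eq:T}, these formulas yield
\[
 \begin{aligned}
 \frac{\partial T}{um}&=(\kappa+k-k^2)z^3-p(p-1)\rho y^3,\\
 \frac{\partial\bigl(um(1-k)yz^2\bigr)}{um}
 &=-k(1-k)z^3-\kappa\vartheta yz^2+(1-k)\rho yz(z+2n),\\
 \frac{\partial\bigl(um\rho y^2n\bigr)}{um}
 &=\rho y\bigl[(1+k)\vartheta yn-pyn-2kzn+py(y-kz)\bigr].
 \end{aligned}
\]
Add the first two lines and subtract the third. The terms without
\(\rho\) sum to \(\kappa z^2(z-\vartheta y)\). For the remaining terms, we
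use
\[
 -p(p-1)y^2+(1-k)z(z+2n)+pyn+2kzn-py(y-kz)=(1+k)zn .
\]
The result is
\[
 \partial T_2=um(z-\vartheta y)\bigl[\kappa z^2+(1+k)\rho yn\bigr].
\]
Since \(um(z-\vartheta y)=W/X\), this proves \eqref{eq:factor}.

By \eqref{eq:regions}, \(n\ge0\) on \([r_2,R)\). Since \(W>0\), the
function \(T_2\) is increasing there. At \(r_2\), we have \(z=py\), and
hence
\[
 T_2-T_1=um\,y^2z(1-pk)\ge0 .
\]
As \(r\uparrow R\), both \(u\) and \(\rho\) tend to zero, so
\(T_2-T\to0\). We conclude that \(T(R)\ge T_2(r_2)\ge T_1(r_2)>0\).
\end{proof}

\section{Continuation in the central value}\label{sec:cont}
Lemmas~\ref{lem:second} and \ref{lem:turn} say nothing about kernel
functions with two or more interior zeros. We now show that these do not
occur, and that \(\C\) is connected.

\subsection{Small and large central values}
Since \(v\le L\alpha^p\) on \([0,L]\), we have
\begin{equation}\label{eq:lower}
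 u(L;\alpha)\ge\alpha-L\psi(L\alpha^p).
\end{equation}
The derivative of \(\log(\psi(L\alpha^p)/\alpha)\) with respect to
\(\log\alpha\) is \(pk(L\alpha^p)-1\). Its limits at zero and infinity are
\(p/\ell_0-1\) and \(p/\ell_\infty-1\). Hence, for fixed \(L>0\),
\begin{equation}\label{eq:small}
 \psi(L\alpha^p)=o(\alpha)\quad\text{as }\alpha\downarrow0,
 \text{ and also as }\alpha\to\infty\text{ if }p<\ell_\infty .
\end{equation}

\begin{lemma}\label{lem:ends}
For each \(L>0\), the set \(\{\alpha:R(\alpha)\le L\}\) is closed and
bounded away from zero. In particular, \(R\to\infty\) at every finite
endpoint of a component of \(\C\). If \(p<\ell_\infty\), then
\(R(\alpha)\to\infty\) as \(\alpha\to\infty\), the set \(\C\) is nonempty,
and \(\sup_\C\alpha/R(\alpha)=s_*\).
\end{lemma}

\begin{proof}
The inequality \(R(\alpha)\le L\) is equivalent to \(u(L;\alpha)\le0\).
The assertions about this set and about the limits of \(R\) follow from
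Lemma~\ref{lem:ivp}, \eqref{eq:lower}, and \eqref{eq:small}. Also,
\(q<s_*\) gives \(\alpha/R<s_*\).

Let \(p<\ell_\infty\) and \(0<\delta<s_*\). Choose \(\varepsilon\in(0,1)\)
with \(\delta<(1-\varepsilon)s_*\). On bounded nonnegative measurable
functions on \([0,1]\), the operator
\[
 \mathcal TU(r)=\int_r^1\psi\left(\lambda t^{1-N}
 \int_0^ts^{N-1}U(s)^p\,ds\right)dt
\]
preserves order. Let \(\underline U=\delta\mathbf 1_{[0,\varepsilon]}\).
Fix \(\lambda\) so large that
\((1-\varepsilon)\psi(\lambda\delta^p\varepsilon^N/N)\ge\delta\). Then
\(\mathcal T\underline U\ge\underline U\). By \eqref{eq:small}, a large
constant \(A\ge\delta\) satisfies
\(\mathcal TA\le\psi(\lambda A^p)\le A\). The iterates \(\mathcal T^iA\)
decrease to a fixed point \(U\ge\underline U\). This is a positive radial
solution with \(U(0)\ge\delta\). By \eqref{eq:scaling},
\(\alpha/R(\alpha)\ge\delta\) for some \(\alpha\in\C\).
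\end{proof}

\subsection{The solutions form one curve}
We use the following classical observation. If \(\alpha\ne\alpha_1\), the
zeros of \(u(\cdot;\alpha)-u(\cdot;\alpha_1)\) are simple, by uniqueness
for \eqref{eq:ivp} at positive radii. Their number in \([0,L]\) is
therefore locally constant in \(\alpha\), as long as
\(\alpha\ne\alpha_1\) and \(u(L;\alpha)\ne u(L;\alpha_1)\).

\begin{lemma}\label{lem:curve}
Suppose that \(\C\ne\varnothing\). Then \(\C=(\alpha_*,\infty)\) for some
\(\alpha_*\ge0\). For each \(\alpha\in\C\), the function \(\eta\) has at
most one zero in \((0,R]\), and
\begin{equation}\label{eq:height}
 \alpha R'(\alpha)<R(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\G\) be the set of \(\alpha\in\C\) for which \(\eta\) has at most
one zero in \((0,R]\).

\step1 We show that \(\G\) is a union of components of \(\C\).

The zeros of \(\eta\) are simple and depend continuously on \(\alpha\).
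Hence \(\G\) is open. By Lemma~\ref{lem:second}, the set \(\C\setminus\G\)
consists of those \(\alpha\) for which \(\eta\) has at least two zeros in
the open interval \((0,R)\). This set is open as well.

\step2 We prove \eqref{eq:height} on \(\G\), and show that each component
of \(\G\) is unbounded.

Let \(\alpha\in\G\). We may assume that \(R'(\alpha)>0\). Then
\(\eta(R)>0\), and hence \(\eta>0\) on \([0,R]\). By \eqref{eq:lin} and
\eqref{eq:SW}, \(j\) and \(W\) are positive on \((0,R]\). The function
\(Z=u+rq\) is positive on \([0,R]\) and satisfies \(Z'=-kDq\). Thus
\[
 \left(\frac\eta Z\right)'=-\frac{kq}{mZ^2}(W+uj)<0 .
\]
The values of \(\eta/Z\) at \(0\) and \(R\) are \(1/\alpha\) and
\(R'/R\). This proves \eqref{eq:height}.

It follows that \(R/\alpha\) is decreasing on each component of \(\G\).
By Lemma~\ref{lem:ends}, no such component has a finite right endpoint.
Therefore \(\G\) is either empty or an interval \((\alpha_*,\infty)\).

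\step3 We show that \(\C=\G\).

Let \(\bar\alpha\in\C\). By Lemma~\ref{lem:ends}, the set
\(\{\alpha:R(\alpha)\le R(\bar\alpha)\}\) has a smallest element
\(\alpha_1\in(0,\bar\alpha]\). Put \(L=R(\alpha_1)\). For
\(0<\alpha<\alpha_1\), we have \(R(\alpha)>L\). The difference
\[
 d_\alpha=u(\cdot;\alpha_1)-u(\cdot;\alpha)
\]
is then positive at zero and negative at \(L\). Its number of zeros in
\([0,L]\) is independent of \(\alpha\in(0,\alpha_1)\).

As \(\alpha\downarrow0\), we have \(d_\alpha\to u(\cdot;\alpha_1)\) in
\(C^1([0,L])\). The limit is positive on \([0,L)\) and has a simple zero
at \(L\). Hence the number of zeros is one. As \(\alpha\uparrow\alpha_1\),
the quotient \(d_\alpha/(\alpha_1-\alpha)\) converges uniformly to
\(\eta(\cdot;\alpha_1)\). This function therefore changes sign at most
once in \((0,L)\), and so has at most one zero there.
Lemma~\ref{lem:second} gives \(\alpha_1\in\G\). By Step~2,
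\(\bar\alpha\in\G\).
\end{proof}

\section{Proof of exact multiplicity and the eigenvalue bound}

\subsection{Counting radial solutions}
\begin{proof}[Proof of Theorem~\ref{th:general}]
By Lemma~\ref{lem:curve} and \eqref{eq:Rprime},
\begin{equation}\label{eq:sign}
 R'(\alpha)\ge0\quad\Longleftrightarrow\quad\eta>0\text{ on }[0,R)
 \qquad(\alpha\in\C).
\end{equation}

Suppose first that \(\ell_0<p<\ell_\infty\). Lemmas~\ref{lem:ends} and
\ref{lem:curve} show that \(\C=(\alpha_*,\infty)\), and that
\(R\to\infty\) at both ends. By \eqref{eq:sign} and Lemma~\ref{lem:turn},
\(R''>0\) at every critical point of \(R\). Hence \(R\) has exactly one
critical point \(\alpha_0\), and
\begin{equation}\label{eq:shape}
 R'<0\quad\text{on }(\alpha_*,\alpha_0),\qquad
 R'>0\quad\text{on }(\alpha_0,\infty).
\end{equation}
By \eqref{eq:height}, the function \(h=\alpha/R(\alpha)\) has positive
derivative. Its limits at \(\alpha_*\) and infinity are \(0\) and \(s_*\),
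by Lemma~\ref{lem:ends}. It is thus a \(C^2\) diffeomorphism from \(\C\)
onto \((0,s_*)\). The assertions about \(\lambda(h)\) now follow from
\eqref{eq:scaling}.

To prove the ordering, let \(\alpha_1<\alpha_0<\alpha_2\) satisfy
\(R(\alpha_1)=R(\alpha_2)=L\). For \(\alpha>\alpha_2\), the difference
\(u(\cdot;\alpha)-u(\cdot;\alpha_1)\) is positive at \(0\) and \(L\), so
its number of zeros in \([0,L]\) is constant. By \eqref{eq:lower} and
\eqref{eq:small}, this number is zero for large \(\alpha\). Letting
\(\alpha\downarrow\alpha_2\), we obtain
\(u(\cdot;\alpha_2)\ge u(\cdot;\alpha_1)\) on \([0,L]\). The inequality is
strict on \([0,L)\), because zeros of the difference are simple. This
proves (i).

Now let \(p\ge\ell_\infty\). We may assume that \(\C\) is nonempty. We
have \(pk>1\) everywhere. If \(R'(\alpha)\ge0\), then \eqref{eq:sign}
gives \(j>0\), and \eqref{eq:SW} gives \(S'<0\) on \((0,R)\). But
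\(S(0)=0\) and \(S(R)=pm(R)\eta(R)\ge0\), a contradiction. Hence \(R'<0\)
on the interval \(\C\), and (ii) follows from \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ab}]
Take \(\phi(s)=s^{a-1}+s^{b-1}\) and \(s_*=\infty\). Then
\[
 \ell(s)=b-1-\frac{b-a}{1+s^{b-a}} .
\]
Thus \eqref{eq:hyp} holds with \(\ell_0=a-1\) and \(\ell_\infty=b-1\), and
Theorem~\ref{th:general} applies.
\end{proof}

\subsection{Symmetry and the angular modes}
\begin{proof}[Proof of Theorems~\ref{th:spectrum} and \ref{th:exact}]
Let \(\phi(s)=s/\sqrt{1-s^2}\). Every positive solution \(U\) of
\eqref{eq:pde} is radial, by the method of moving planes \cite{gnn,bn};
see also \cite{ccr}. Indeed, the equation is invariant under reflections
and translations, \(U\in C^2(\overline{B_1})\), and
\(\max|\nabla U|<1\). The difference between \(U\) and any of its
reflections thus solves a linear uniformly elliptic equation with bounded
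coefficients, which is all that the method requires.

Conversely, \(\psi(v)=v/\sqrt{1+v^2}\) is smooth and odd, so each positive
radial solution belongs to \(C^2(\overline{B_1})\). The count and the
ordering in Theorem~\ref{th:exact} therefore follow from
Theorem~\ref{th:general}(i), with \(\Lambda=R(\alpha_0)^{p+1}\).

It remains to locate the eigenvalues. Their signs are unchanged by
\eqref{eq:scaling}, so we work with \(u\) on the ball of radius \(R\).
Take an eigenfunction with eigenvalue \(\mu\le0\). Let \(f(r)\) be its
coefficient with respect to a spherical harmonic of degree \(l\ge1\). Then
\(f\in C^1([0,R])\), \(f(0)=f(R)=0\), and
\begin{equation}\label{eq:mode}
 -r^{1-N}\bigl(r^{N-1}\phi'(q)f'\bigr)'
 +\frac{l(l+N-2)v}{r^2q}f-pu^{p-1}f=\mu f .
\end{equation}
Differentiating \(v'+(N-1)v/r=u^p\) shows that \(q\) solves
\eqref{eq:mode} with \(l=1\) and \(\mu=0\).

Suppose that \(f\not\equiv0\). After a change of sign, let \((s,t)\) be a
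component of \(\{f>0\}\). The function
\(\mathcal W=r^{N-1}\phi'(q)(f'q-fq')\) satisfies
\[
 \mathcal W'=\left(\frac{\bigl(l(l+N-2)-(N-1)\bigr)v}{r^2q}-\mu\right)
 r^{N-1}fq\ge0\quad\text{on }(s,t).
\]
We have \(\mathcal W(s)\ge0\). On the other hand, \(f'(t)<0\) and
\(q(t)>0\), so \(\mathcal W(t)<0\). This contradiction shows that every
eigenfunction with \(\mu\le0\) is radial.

By \eqref{eq:lin}, \(\eta\) is the regular solution of \eqref{eq:mode}
with \(l=0\) and \(\mu=0\). Sturm's oscillation theorem shows that the
number of negative radial eigenvalues equals the number of zeros of
\(\eta\) in \((0,R)\). Moreover, zero is a radial eigenvalue exactly when
\(\eta(R)=0\), and it is then simple. By Lemma~\ref{lem:curve}, there is
at most one nonpositive eigenvalue. Hence \(\mu_2(U)>0\).

Finally, \eqref{eq:Rprime} and \eqref{eq:sign} show that \(\mu_1(U)\) has
the sign of \(R'(\alpha)\). The remaining assertions of
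Theorem~\ref{th:exact} follow from \eqref{eq:shape}.
\end{proof}

\end{document}
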